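\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Exm}{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Br}{\mathcal{B}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Rab}{\mathsf{Rab}}
\newcommand{\Par}{\mathsf{Par}}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\post}{post}

\begin{document}

\title{Optimal Streett Determinization via Zielonka Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Determinization of Streett automata is a basic step in synthesis and in decision procedures for temporal logics. For every Streett condition on transitions, this paper transforms nondeterministic Streett automata (NSA) with $n$ states into deterministic parity transition automata (DPTA), and proves that in the worst case not one state can be saved. The corresponding transformation into deterministic Rabin transition automata (DRTA) is exactly optimal if runs that see no colour are rejecting, and optimal up to a factor $2n$ otherwise. For $k$ pairs it uses at most $4n\cdot n!\,(4e^{2/k}k!)^n$ states. For state-based NSA we determine both blow-ups for all $k$, up to a constant factor in the base. For $n/2\le k\le 2^{\sqrt n}$ the optimal DRTA has $(\Theta(\sqrt n))^{n^2}$ states, and the base then grows to $\Theta(n/\log n)$ at $k=2^n$. The optimal DPTA has $(\Theta(n))^{n^2}$ states for all $k\ge n/2$. The best previous bounds for $k=\omega(n)$ were $(\Theta(n))^{n^2}$ and $(\Theta(n^3))^{n^2}$, and the first of these had been claimed to be optimal.
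\end{abstract}

\begin{IEEEkeywords}
Streett automata, determinization, Zielonka trees, state complexity, lower bound.
\end{IEEEkeywords}

\section{Introduction}

Streett automata \cite{Streett} express strong fairness directly: every request that is made infinitely often must be granted infinitely often. They can be exponentially smaller than B\"uchi automata \cite{SV89}, and their determinization is correspondingly more expensive.

Safra \cite{Safra} turned an NSA with $n$ states and $k$ pairs into a deterministic Rabin automaton with $(nk)^{O(nk)}$ states. Piterman \cite{Piterman} obtained a parity automaton of the same order of size. Cai and Zhang \cite{CZ12} lowered the Rabin bound to $2^{O(n\log n+nk\log k)}$ for $k=O(n)$ and $2^{O(n^2\log n)}$ for $k=\omega(n)$. The best bounds we know of are due to Tian, Wang and Duan \cite{TWD}. Their DRTA has $n^{5n}k^{nk}$ states and $O(k^{nk})$ pairs for $k=O(n)$, and $n^{5n}(n!)^n$ states and $O(n^{n^2})$ pairs for $k=\omega(n)$. Their DPTA has $3(n(k+1)-1)!\,n!\,k^{nk}$ and $3(n(n+1)-1)!\,(n!)^{n+1}$ states, respectively.

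Lower bounds that match up to a constant factor in the exponent are given in \cite{CZlow,TWD}. Exact results exist for simpler conditions. Schewe's history trees \cite{Schewe} are an optimal translation from B\"uchi to Rabin automata \cite{CoZ}, and Schewe and Varghese extended this to generalised B\"uchi and parity automata \cite{SV12,SV14}. With parity automata as the target, optimality up to a factor $1.5$ is shown in \cite{SV14}. For Streett automata, \cite{TWD} states that its two Rabin bounds are also lower bounds. However, these expressions arise as upper estimates for a number of trees, and our constructions go below both.

In this paper we introduce \emph{Z-Safra trees} and \emph{Z-Safra records} and prove two results. The first concerns an arbitrary Streett condition $\F$ on transitions (Theorems~\ref{thm:rabin}, \ref{thm:parity} and~\ref{thm:exact}). The worst-case size of a smallest DPTA is exactly the number $M(n,\F)$ of records. To our knowledge this is new even for B\"uchi automata. The worst-case size of a smallest DRTA is exactly the number $N(n,\F)$ of trees if $\emptyset\notin\F$, and lies between $N(n,\F)$ and $2nN(n,\F)$ otherwise. For the usual condition with $k$ pairs, the ratio between the two bounds tends to $1$ when $k!/n\to\infty$.

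The second result concerns state-based NSA, the input model of \cite{CZ12,TWD}. Put
\[
\beta(n,k)=\sqrt n+\frac{\log k}{\log\bigl(2+(\log k)^2/n\bigr)} .
\]
The worst-case numbers of states are as follows (Theorems~\ref{thm:sbup} and~\ref{thm:sblow}).
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c}
 & DRTA & DPTA\\ \hline
$1\le k\le n/2$ & $n!\,(\Theta(k))^{nk}$ & $n!\,(\Theta(nk))^{nk}$\\
$n/2\le k\le 2^n$ & $(\Theta(\beta(n,k)))^{n^2}$ & $(\Theta(n))^{n^2}$
\end{tabular}
\end{center}
For $k=\omega(n)$ the parity bound is essentially the cube root of the one in \cite{TWD}. If also $k\le2^{\sqrt n}$, the Rabin bound is essentially the square root of the one in \cite{TWD}. The number of Rabin pairs drops to $2^{O(n)}$.

Our trees combine the round-robin pointers of \cite{SV12} and the nesting of \cite{SV14} with Zielonka trees \cite{Zielonka}. Our records combine later introduction records \cite{Piterman,Schewe} with the cyclic search of the Zielonka-tree automaton \cite{CCFL}. The lower bound uses full automata \cite{Yan} and, unlike \cite{CoZ,SV14,TWD}, no games. It rests on unions of loops, as in \cite{Loeding}, and on nested strongly connected components, as in \cite{CCFL}; see \cite{CLW} for a related layered structure.

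Section~\ref{sec:aut} fixes the automata and Section~\ref{sec:ziel} recalls Zielonka trees. Section~\ref{sec:data} defines the two data structures. Section~\ref{sec:det} gives the constructions and Section~\ref{sec:low} the lower bounds.

\section{Automata}\label{sec:aut}

Logarithms $\log$ are binary. All implied constants are absolute, and asymptotic statements hold for large $n$, uniformly in $k$. Thus $(\Theta(x))^y$ lies between $(cx)^y$ and $(Cx)^y$ for constants $c,C>0$.

\begin{Def}[Streett automaton]
Let $\Gamma$ be a finite set of colours. A \emph{Streett condition} is a family $\F\subseteq2^\Gamma$ closed under binary unions. Its members are \emph{accepting}, and the other subsets of $\Gamma$ are \emph{rejecting}. An NSA is a tuple $A=(\Sigma,Q,Q_0,\delta,\F)$ with $Q_0\subseteq Q$ and $\delta\subseteq Q\times\Sigma\times2^\Gamma\times Q$. So each transition has a \emph{label} $c\subseteq\Gamma$. A run starts in $Q_0$ and \emph{sees} the set of colours that occur in infinitely many of its labels. It is accepting if this set is. The language $L(A)$ consists of the words with an accepting run.
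\end{Def}

The usual condition with $k$ pairs has colours $g_1,b_1,\dots,g_k,b_k$ and is
\[
\F_k=\{Z : b_i\in Z\Rightarrow g_i\in Z\text{ for all }i\}.
\]
The B\"uchi condition is $\{\{g\}\}$, which does not contain $\emptyset$.

A \emph{state-based} NSA has pairs $\langle G_i,B_i\rangle$ of sets of states. A set of states satisfies such a pair if it meets $G_i$ or misses $B_i$. A run is accepting if the states it visits infinitely often satisfy all pairs. Pairs with equal $G_i$ can be merged, so we assume $k\le2^n$. We can view such an automaton as an NSA with condition $\F_k$. We can also take $\Gamma=Q$, label the transitions leaving $q$ by $\{q\}$, and let $\F$ consist of the sets satisfying all pairs. Let $\Rab(n,k)$ be the worst-case size of a smallest DRTA equivalent to a state-based NSA with $n$ states and at most $k$ pairs. Define $\Par(n,k)$ likewise for DPTA.

Deterministic automata are complete. A DRTA has pairs, each consisting of a set of good and a set of bad transitions. It accepts if, for some pair, good transitions occur infinitely often and bad ones finitely often. A DPTA assigns priorities to transitions and accepts if the least priority occurring infinitely often is even. Every DPTA is a DRTA. If nonempty words $x,y$ both lead from a state $s$ back to $s$, then from $s$:
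\begin{itemize}
\item[(L1)] a DRTA accepts $(xy)^\omega$ iff it accepts $(xxy)^\omega$;
\item[(L2)] a DRTA that rejects $x^\omega$ and $y^\omega$ rejects $(xy)^\omega$;
\item[(L3)] a DPTA that accepts $x^\omega$ and $y^\omega$ accepts $(xy)^\omega$.
\end{itemize}

\section{Zielonka Trees for Streett Conditions}\label{sec:ziel}

In \cite{CZ12,TWD}, a node of a Safra tree carries a set of indices of pairs. We use sets of colours from the Zielonka tree \cite{Zielonka} instead.

If $Y\subseteq\Gamma$ has an accepting subset, it has a largest one, denoted $\core(Y)$. Otherwise $\core(Y)$ is undefined. For accepting $X$, let $\Max(X)$ be the set of maximal rejecting subsets of $X$, with a fixed cyclic order. A subset of $X$ that lies in no member of $\Max(X)$ is accepting. We call $X$ \emph{sure} if $\Max(X)$ is empty. Sure sets exist only if $\emptyset\in\F$.

We assume throughout that $\core(\Gamma)$ is defined and not sure. Otherwise $\F$ is empty or a co-B\"uchi condition, and $3^n$ states suffice for a DPTA \cite{MH}.

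\begin{Def}[Branch]
A \emph{branch} is a sequence $\pi=X_1,Y_1,\dots,X_m,Y_m$ in which $X_1=\core(\Gamma)$, $Y_t\in\Max(X_t)$ and $X_{t+1}=\core(Y_t)$, and $\core(Y_m)$ is undefined or sure. Its length is $|\pi|=m$. We write $\Br$ for the set of branches and $d$ for their largest length.
\end{Def}

\begin{Exm}
For $\F_k$, a step from $X_t$ to $Y_t$ deletes some $g_i$, and taking the core then deletes $b_i$. There are $k!$ branches, all of length $k$, and each ends with $\core(Y_k)=\emptyset$, which is sure.
\end{Exm}

\section{Z-Safra Trees and Z-Safra Records}\label{sec:data}

\subsection{Definitions}

A \emph{slot} is a pair $(F,X)$ of a set $F\subseteq Q$ and an accepting set $X$, its \emph{type}. Each slot has an \emph{address} in $\{0,1,2\}^*$.

\begin{Def}[Node]
A \emph{node} in the slot $(F,X)$ at address $a$ has a \emph{state set} $S$ with $\emptyset\ne S\subseteq F$. If $X$ is sure, it has no other data, and the slot and the node are called sure. Otherwise the node is a triple $(S,U,Y)$ with an \emph{own set} $\emptyset\neq U\subseteq S$ and a \emph{pointer} $Y\in\Max(X)$. It then creates
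\begin{itemize}
\item the \emph{sibling slot} $(F\setminus S,X)$ at $a0$,
\item the \emph{child slot} $(S\setminus U,X)$ at $a1$, and
\item the \emph{step slot} $(U,\core(Y))$ at $a2$, if $\core(Y)$ is defined.
\end{itemize}
The node is \emph{terminal} if $\core(Y)$ is undefined or sure.
\end{Def}

Informally, a node follows runs whose labels stay inside $X$. The own set holds the states that still wait for a colour outside $Y$.

For $R\subseteq Q$, the \emph{root slot} is $(R,\core(\Gamma))$, at the empty address. If $\Gamma$ is accepting, a node in the root slot must have $S=R$. A \emph{partial tree} with root set $R$ is obtained by repeatedly placing a node in an \emph{open} slot, that is, a slot with nonempty $F$ and no node yet. Open slots have pairwise disjoint sets.

\begin{Def}[Trees and records]\label{def:tree}
A \emph{Z-Safra tree}, or \emph{tree}, is a partial tree that has no sure node and whose open slots are all sure. A \emph{Z-Safra record}, or \emph{record}, is a sequence $v_1,\dots,v_m$ of nodes, each placed in a slot left open by its predecessors, that stops as soon as a sure node has been placed or no slot is open. Let $N(n,\F)$ and $M(n,\F)$ be the numbers of trees and records, over all root sets $R\subseteq Q$, where $|Q|=n$. The set $R=\emptyset$ contributes one to each.
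\end{Def}

\subsection{Counting}

The own sets of the terminal nodes of a tree partition $R$. Following step slots splits the nodes into at most $n$ \emph{chains}, each ending in a terminal node $v$. The pointers of the ancestors of $v$ that are left through their step slots, followed by the pointer of $v$, form a branch $\pi_v$. The chain of $v$ has at most $|\pi_v|$ nodes, and $\pi_v$ contains all their pointers. So a tree has at most $nd$ nodes.

Each letter $0$ or $1$ of an address shrinks the set of the slot, and the letter $2$ occurs at most $d$ times. Hence nonempty slots have fewer than $3^{n+d}$ possible addresses. We fix a cyclic order on these addresses.

\begin{Lem}\label{lem:count}
$N(n,\F)\le2^{O(nd)}\,n!\,|\Br|^n$, and
\[
M(n,\F)\le2^{O(nd)}\,n!\,\Bigl(\sum_{\pi\in\Br}n^{|\pi|}\Bigr)^n .
\]
\end{Lem}
\begin{proof}
A tree is determined by three things: its addresses, which form a ternary tree with at most $nd$ nodes; the terminal node, if any, that owns each state; and the branches $\pi_v$. These allow $2^{O(nd)}$, $(n+1)^n$ and $|\Br|^n$ choices.

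An order of placement of the nodes interleaves at most $n$ chains, so there are at most $\prod_v n^{|\pi_v|}$ such orders. A record is determined by a tree with such an order, the length of a prefix of that order, and the state set of the sure node, if there is one. The last two items allow at most $(nd+1)2^n$ choices.
\end{proof}

\begin{Lem}\label{lem:pairs}
Let $C_m$ be the $m$-th Catalan number. Then
\begin{gather*}
C_{n-1}\,n!\,k!^{\,n}\le N(n,\F_k)\le2\,n!\,(4e^{2/k}k!)^n,\\
M(n,\F_k)=n!\,(\Theta(nk))^{nk}.
\end{gather*}
Both lower bounds hold already for the root set $R=Q$.
\end{Lem}
\begin{proof}
Consider the trees with $R=Q$ and $n$ nodes of type $\Gamma$. These nodes have singleton own sets. There are $C_{n-1}$ choices for their addresses, $n!$ for their own sets, and $k!^{\,n}$ for the branches.

Now place these $n$ nodes first in a record. There are $(n-1)!$ choices for their addresses and order together, $n!$ for the own sets, and $k^n$ for the pointers. The remaining nodes, with their pointers, can be added in $(n(k-1))!$ ways. The product is $n!\,(\Omega(nk))^{nk}$. Lemma~\ref{lem:count} gives the matching upper bound.

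It remains to bound $N$ from above. Consider a slot $(F,X)$ in which $X$ consists of $i\ge1$ pairs. Let $u_i(z)$ be the exponential generating function, in $|F|\ge1$, of the ways to fill it and its descendants as in a tree. Let $t_i(z)$ count those fillings whose first node has $S=F$. With $u_0=e^z-1$, the definitions give
\[
u_i=\frac{t_i}{1-t_i},\qquad t_i=\frac{i\,u_{i-1}}{1-t_i},
\]
and $N(n,\F_k)=n!\,[z^n]\,e^z(1+t_k)$.

Put $a_k=1$ and $a_{i-1}=i\,a_i(1+1/a_i)^2$, and let $z_0=\ln(1+1/a_0)$. By induction on $i$ the series converge at $z_0$, with $u_i(z_0)=1/a_i$ and $t_i(z_0)=1/(a_i+1)\le1/2$. For $i<k$ we have $a_i\ge4k!/i!$, so $\sum_{0<i<k}1/a_i\le1/(2k)$. Hence $a_0\le4e^{1/k}k!$ and $1/z_0\le a_0+1\le4e^{2/k}k!$. All coefficients are nonnegative and $e^{z_0}(1+t_k(z_0))<2$, so $N(n,\F_k)\le2\,n!\,z_0^{-n}$.
\end{proof}

\section{Determinization via Z-Safra Trees and Records}\label{sec:det}

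\subsection{Updating a Node}

Fix an NSA $A$ and a letter $\sigma$. Let $\post_X(P)$ be the set of states reached from $P$ by a $\sigma$-transition with label $c\subseteq X$. Let $\post_{X,Y}(P)$ be the same with the further requirement $c\not\subseteq Y$. The root set starts as $Q_0$ and changes from $R$ to $\post_\Gamma(R)$.

Once the new set $F'$ of a slot of type $X$ is known, its node can be \emph{updated}. Compute
\begin{align*}
S'&=F'\cap\post_X(S),\\
U'&=S'\setminus\bigl(\post_X(S\setminus U)\cup\post_{X,Y}(U)\bigr),
\end{align*}
where $U'$ is needed only if $X$ is not sure. There are three outcomes.
\begin{enumerate}
\item If $S'=\emptyset$, the node \emph{dies}.
\item Otherwise, if $X$ is sure or $U'=\emptyset$, the node \emph{succeeds}. A sure node becomes $S'$. Any other node becomes $(S',S',Y^+)$, where $Y^+$ follows $Y$ in $\Max(X)$.
\item Otherwise the node is \emph{quiet} and becomes $(S',U',Y)$. This determines the new sets of the slots it creates.
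\end{enumerate}
A node will be updated only if all its ancestors are quiet, so its type does not change. It \emph{survives} if it is updated and does not die; it then keeps its address. A \emph{fresh} node in $(F,X)$ has $S=F$ and, unless it is sure, $U=F$ and a fixed first pointer.

The next two lemmas apply to both constructions, run on a word $\alpha$.

\begin{Lem}\label{lem:sound}
If from some time on the node at an address $a$ always survives, and it succeeds infinitely often, then $\alpha\in L(A)$.
\end{Lem}
\begin{proof}
Let $X$ be its type and $S_t$ its state set at time $t$. The states of $S_t$ are reachable, and $S_{t+1}\subseteq\post_X(S_t)$. If $X$ is sure, K\"onig's lemma gives a run that sees a subset of $X$, and this run is accepting.

Otherwise let $t<t'$ be the times just after two consecutive successes, and let $Y$ be the pointer between them. At time $t$ we have $S=U$. By induction on time, each state of $S\setminus U$ is reached from $S_t$ by a path whose labels lie in $X$ and do not all lie in $Y$. By outcome~2, so is each state of $S_{t'}$. The pointer cycles through $\Max(X)$. So K\"onig's lemma gives a run that sees a subset of $X$ contained in no member of $\Max(X)$. This run is accepting.
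\end{proof}

\begin{Lem}\label{lem:trap}
Let $\rho$ be an accepting run on $\alpha$, in state $\rho(t)$ at time $t$. Let $P$ be a prefix-closed set of addresses whose nodes are all quiet from some time on. Then there is an address $a\notin P$, with all proper prefixes in $P$, such that at all late times $t$:
\begin{enumerate}
\item the slot at $a$ exists, has a fixed type, and contains $\rho(t)$;
\item a node in this slot with $\rho(t)\in S$ has $\rho(t+1)\in S'$ if it is updated.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $\rho$ see $Z$, so that its late labels lie in $Z$. Call a slot \emph{suitable} if it satisfies 1) and its type contains $Z$. A suitable slot satisfies 2), and the root slot is suitable. As $P$ is finite, it suffices to show that the node of a suitable slot with address in $P$ creates a suitable slot.

If $\rho(t)\notin S$ at all late times, the sibling slot is suitable. Otherwise $\rho(t)\in S$ at all late times, by 2). If $\rho$ enters $S\setminus U$ at a late time, it stays there, and the child slot is suitable. If not, it stays in $U$, so its late labels lie in the pointer $Y$, which no longer changes. Then $Z\subseteq\core(Y)$, and the step slot is suitable.
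\end{proof}

\subsection{Construction of the DRTA}

A state is a tree together with some sure nodes in its open slots. The successor under $\sigma$ is computed in three steps.

\emph{Step 1: Update.} Update the root node, and recursively the nodes in the slots created by quiet nodes. Delete all nodes that do not survive.

\emph{Step 2: Refill.} Place fresh nodes in open slots that are not sure, until no such slot remains.

\emph{Step 3: Sure nodes.} There are two versions.
\begin{itemize}
\item[(I)] Place a fresh node in every open slot.
\item[(II)] Keep only one sure node. If it has been deleted, place a fresh node in the first open slot, if there is one, that comes after its address in the cyclic order.
\end{itemize}

The initial state results from Steps 2 and 3 with root set $Q_0$, using any open slot in version II. There is one Rabin pair for each address $a$. A transition is good if the node at $a$ succeeds. It is bad unless a node at $a$ survives. Version I runs one breakpoint test \cite{MH} in each sure slot. Version II runs them one at a time, as in \cite{ScheweC}.

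\begin{Thm}\label{thm:rabin}
Every NSA with $n$ states and condition $\F$ has an equivalent DRTA with fewer than $3^{n+d}$ pairs and at most
\begin{enumerate}
\item $N(n,\F)$ states, if $\emptyset\notin\F$;
\item $2nN(n,\F)$ states, if $\emptyset\in\F$;
\item $e^{(2n+1)/k!}N(n,\F_k)$ states, if $\F=\F_k$.
\end{enumerate}
\end{Thm}
\begin{proof}
Both versions accept only words of $L(A)$, by Lemma~\ref{lem:sound}. Conversely, let $\rho$ be an accepting run and suppose that no Rabin pair is satisfied. Let $P$ be the set of addresses whose nodes are quiet from some time on, and take $a$ from Lemma~\ref{lem:trap}. At late times any node at $a$ is updated, and a fresh node placed there survives forever.

We claim that some node at $a$ survives forever. This is clear if the slot is refilled whenever its node dies. The remaining case is a sure slot in version II. The sure node cannot survive forever, since it would satisfy its pair. So it is replaced infinitely often. Its address advances cyclically and cannot pass over $a$, so it reaches $a$. This proves the claim. As $a\notin P$, the surviving node succeeds infinitely often. So the pair of $a$ is satisfied, a contradiction.

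1) There are no sure slots, so the states are the trees.

2) Use version II. A nonempty state is given by a tree $T$, a terminal node $v=(S,U,Y)$ and a nonempty set $O\subseteq U$. At most $n(N-1)$ states have $O=U$, where $N=N(n,\F)$. If $O\ne U$, replace $U$ by $U\setminus O$. Then add the node $w=(O,O,Y)$ at the first unused address $a10^i$, where $a$ is the address of $v$. The result is a tree with a marked terminal node $w$, and it determines $(T,v,O)$. So there are at most $n(N-1)$ such states too.

3) Use version I. The \emph{skeleton} of a tree consists of its addresses and pointers. Let $c_m$ count the skeletons with $m$ terminal nodes. Then $c_0=1$ and $c_1=k!$. Adding a chain at the first unused address $10^i$ shows $c_{m+1}\ge k!\,c_m$. Also $N\ge n!\,c_n$.

Given a skeleton, a state of the DRTA is specified as follows. Choose one element for each of the $m$ sure nodes. Put each other element of $Q$ into a sure node, into the rest of a terminal own set, or outside $R$. So the number of states is at most
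\[
\sum_{m=0}^n c_m\frac{n!\,(2n+1)^{n-m}}{(n-m)!}\le n!\,c_n\,e^{(2n+1)/k!}.\qedhere
\]
\end{proof}

\subsection{Construction of the DPTA}

The states are the records. To \emph{complete} a sequence of nodes, append fresh nodes in open slots, in some fixed way, until it is a record. The initial state is the completion of the empty sequence with root set $Q_0$.

On reading a letter in $v_1,\dots,v_m$, update $v_1,v_2,\dots$ in turn and stop at the first node $v_i$ that is not quiet.
\begin{itemize}
\item If $v_i$ succeeds, keep $v_1,\dots,v_i$. The priority is $2i$.
\item If $v_i$ dies, keep $v_1,\dots,v_{i-1}$. Append a fresh node in the first open slot, if there is one, that comes after the address of $v_i$ in the cyclic order. The priority is $2i-1$.
\item If all nodes are quiet, keep them. The priority is $2m+1$.
\end{itemize}
Then complete the sequence.

\begin{Thm}\label{thm:parity}
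Every NSA with $n$ states and condition $\F$ has an equivalent DPTA with $M(n,\F)$ states and at most $2nd+2$ priorities.
\end{Thm}
\begin{proof}
A record has at most $nd$ nodes that are not sure, which bounds the priorities. Suppose the least priority occurring infinitely often is $2i$. Then $v_i$ eventually always survives, and it succeeds infinitely often. Lemma~\ref{lem:sound} gives $\alpha\in L(A)$.

Suppose instead that this priority is $2i-1$, and that $A$ has an accepting run. From some time on $v_1,\dots,v_{i-1}$ are quiet. Apply Lemma~\ref{lem:trap} to their addresses. At late times they leave the slot at $a$ open, so $v_i$ exists. Hence priority $2i-1$ means that $v_i$ dies. The address of $v_i$ thus advances infinitely often, and it cannot pass over $a$. Eventually $v_i$ is a fresh node at $a$, and then it never dies. This is a contradiction.
\end{proof}

\subsection{State Complexity for State-Based NSA}

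For large $k$ we take $\Gamma=Q$ and have to bound the number of branches. The tool is an entropy estimate.

\begin{Lem}\label{lem:entropy}
Let $\mathcal G$ be a family of at most $k$ subsets of an $n$-element set. Let $\Omega$ be a set of sequences of elements, each cut into consecutive groups of fixed lengths $j_1,\dots,j_m$. Suppose that in every sequence the $t$-th group lies in a set $G\in\mathcal G$ that is disjoint from the earlier groups and is determined by $t$ and the earlier groups. Then
\[
|\Omega|\le e^n\prod_{t}(j_t+\ln k)^{j_t}.
\]
\end{Lem}
\begin{proof}
Draw $(y_1,y_2,\dots)$ uniformly from $\Omega$. Let $p_i(y)=\Pr[y_i=y\mid y_1,\dots,y_{i-1}]$ and $\Lambda_i(y)=\sum_{h\le i}p_h(y)$, and extend both additively to sets. For a fixed $G$ and every $i$,
\[
\Ex\bigl[\mathbf 1[y_1,\dots,y_i\notin G]\,e^{\Lambda_i(G)}\bigr]\le1 .
\]
This follows by induction on $i$, since $(1-p)e^p\le1$.

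Consider the group at positions $l+1,\dots,l+j$ and its random set $G$. This set avoids $y_1,\dots,y_l$. Summing the last inequality over $\mathcal G$ gives $\Ex\,e^{\Lambda_l(G)}\le k$, so $\Ex\,\Lambda_l(G)\le\ln k$. Hence $\Ex\,\Lambda_i(G)\le j+\ln k$ for each position $i$ of the group.

The distribution $p_i$ is supported in $G$. By Jensen's inequality,
\[
\sum_yp_i(y)\ln\frac1{p_i(y)}\le\ln\Lambda_i(G)+\sum_yp_i(y)\ln\frac1{\Lambda_i(y)},
\]
with sums over the support of $p_i$. Take expectations and sum over $i$. The left sides add up to $\ln|\Omega|$, by the chain rule for entropy. The first terms on the right add up to at most $\sum_tj_t\ln(j_t+\ln k)$. Finally, for each $y$,
\[
\sum_ip_i(y)\ln\frac1{\Lambda_i(y)}\le\sup_{x\ge0}\int_0^x\ln\frac1\xi\,d\xi=1 .\qedhere
\]
\end{proof}

From now on put $r=\log k$, $u=r/\sqrt n$ and $\lambda=\log(2+u^2)$. Then $\beta=\beta(n,k)=\sqrt n\,(1+u/\lambda)$.

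\begin{Lem}\label{lem:branches}
If $\Gamma=Q$ and $\F$ is given by $k$ pairs of sets of states, then $d\le n/2$, $\sum_{\pi\in\Br}n^{|\pi|}\le(2n)^n$, and $|\Br|\le(O(\beta))^n$.
\end{Lem}
\begin{proof}
Here $\emptyset\in\F$, so all cores are defined. For a branch of length $m$, put $D_t=X_t\setminus Y_t$ and $|D_t|=j_t+1$. The sets $D_t$ determine the branch. The sets $D_t$ and $Y_t\setminus\core(Y_t)$ are nonempty and pairwise disjoint, so
\begin{equation}\label{eq:budget}
\textstyle\sum_{t=1}^m(j_t+2)\le n .
\end{equation}
This gives $d\le n/2$. There are at most $2^n$ sequences $(j_1,\dots,j_m)$, and each belongs to at most $n^{\sum_t(j_t+1)}\le n^{n-m}$ branches. This gives the second claim.

Let $W_t=D_1\cup\dots\cup D_t$ and choose $x_t\in D_t$. By the maximality of $Y_t$, the set $Y_t\cup\{y\}$ is accepting for every $y\in D_t$. Using $\core(\core(V)\setminus W)=\core(V\setminus W)$ repeatedly, we get
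\[
\core\bigl(X_1\setminus(W_t\setminus\{x_t\})\bigr)=Y_t\cup\{x_t\}.
\]
So $W_t$ and $x_t$ determine $Y_t$, and with it the first pair $\langle G,B\rangle$ that $Y_t$ violates. For $y\in D_t$, the accepting set $Y_t\cup\{y\}$ meets $B$ and therefore meets $G$. Hence $D_t\subseteq G$. Moreover, $G$ is disjoint from $Y_t$, which contains $D_{t+1},\dots,D_m$.

Now fix the sequence $(j_t)$, the set $W_m$ and the elements $x_t$. Read the branch backwards: for $t=m,\dots,1$, list $D_t\setminus\{x_t\}$ in any order. The earlier groups determine $W_t$, so Lemma~\ref{lem:entropy} applies. Each branch yields $\prod_tj_t!$ sequences, and $j!\ge(j/e)^j$. Allowing for the choices of the fixed data,
\begin{equation}\label{eq:prod}
|\Br|\le2^{O(n)}\max_{(j_t)}\prod_tn\,(1+r/j_t)^{j_t},
\end{equation}
where $(1+r/j)^j$ is read as $1$ for $j=0$.

For $j\ge1$ we have $1+r/j\le\beta\,(1+\lambda/j)$. Also
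\[
(1+\lambda/j)^j\le4^je^{\lambda/4}\le4^j\sqrt{2+u^2},
\]
and $\sqrt{2+u^2}=O((1+u/\lambda)^2)=O(\beta^2/n)$. So each factor in \eqref{eq:prod} is $(O(\beta))^{j_t+2}$, and \eqref{eq:budget} finishes the proof.
\end{proof}

\begin{Thm}\label{thm:sbup}
For $k\le n/2$, we have $\Rab(n,k)\le n!\,(O(k))^{nk}$ and $\Par(n,k)\le n!\,(O(nk))^{nk}$. For all $k$, we have $\Rab(n,k)\le(O(\beta))^{n^2}$ and $\Par(n,k)\le(O(n))^{n^2}$. In both cases at most $3^{3n/2}$ Rabin pairs, or $n^2+2$ priorities, are used.
\end{Thm}
\begin{proof}
Apply Theorems~\ref{thm:rabin} and~\ref{thm:parity}. For $k\le n/2$ use $\F_k$ and Lemma~\ref{lem:pairs}. In general use $\Gamma=Q$ and Lemmas~\ref{lem:count} and~\ref{lem:branches}.
\end{proof}

\section{Lower Bound Complexity}\label{sec:low}

The \emph{full automaton} for $n$ and $\F$ has a set $Q$ of $n$ states, all initial. Its letters are the sets of \emph{edges} $(p,c,q)\in Q\times2^\Gamma\times Q$, and the transitions on a letter are its edges. We shall find, inside any equivalent deterministic automaton $\D$, pairwise disjoint sets of states indexed by trees or by records. The sets are refined one node at a time.

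\subsection{Stages}

Fix a nonempty $R\subseteq Q$. For a set $E$ of edges within $R$, let $\Sigma(E)$ be the set of letters $\sigma\subseteq E$ in which every state of $R$ has exactly one incoming edge. A nonempty set $K$ of states of $\D$ is \emph{$E$-closed} if
\begin{itemize}
\item letters of $\Sigma(E)$ lead from $K$ to $K$, and
\item from each state of $K$, the automaton $\D$ accepts a word of $\Sigma(E)^\omega$ iff the word has an accepting run from $R$.
\end{itemize}

\begin{Def}[Stage]
A \emph{stage} is a set $E$ of edges together with an ordered partition of $R$ into \emph{blocks}. Some blocks are \emph{open} and have an accepting set as their type. An edge is \emph{inner} if both its ends lie in one open block and its label lies in the type of that block. Other edges are \emph{outer}. We require:
\begin{itemize}
\item[(S1)] No edge of $E$ leads from a block to an earlier block.
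\item[(S2)] $E$ contains all inner edges, and an outer edge into every state of $R$.
\item[(S3)] The outer edges of $E$ within one block all have the same label. This label is rejecting, and it contains the type of the block if the block is open.
\end{itemize}
\end{Def}

By (S1), a run over $\Sigma(E)$ eventually stays in one block. So (S3) gives:
\begin{equation}\label{eq:outer}
\text{a run with infinitely many outer edges is rejecting.}
\end{equation}

We treat open blocks as slots. Let $F$ be an open block of type $X$, and let $\emptyset\ne S\subseteq F$. Obtain $E[F,S]$ from $E$ by deleting the inner edges from $S$ to $F\setminus S$, and all edges into $S$ other than the inner edges that start in $S$.

If $v=(S,U,Y)$ is a node in $(F,X)$, obtain $E[v]$ from $E[F,S]$ by keeping, among the edges into $S$, only
\begin{itemize}
\item[(a)] those within $U$ whose label is $Y$ or lies in $\core(Y)$;
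\item[(b)] those within $S\setminus U$;
\item[(c)] those from $U$ to $S\setminus U$ with label $X$.
\end{itemize}
Replace the block $F$ by $U$, $S\setminus U$, $F\setminus S$, in this order, omitting empty sets. Give them the types $\core(Y)$, $X$, $X$. If $\core(Y)$ is undefined, then $U$ is not open and (a) keeps only the label $Y$.

Then $E[v]$ is a stage. Indeed, $U$ receives outer edges labelled $Y$, the set $S\setminus U$ receives the edges (c), and $F\setminus S$ keeps its old outer edges. The new open blocks are exactly the nonempty slots created by $v$.

\begin{Lem}\label{lem:label}
Let $\D$ be a DRTA, $E$ a stage, and $K$ an $E$-closed set. There are $E[F,S]$-closed sets $K_{F,S}\subseteq K$, for all open blocks $F$ and all nonempty $S\subseteq F$, such that
\begin{enumerate}
\item $K_{F,S}\cap K_{F,S'}=\emptyset$ if $S\ne S'$;
\item $K_{F,S}\cap K_{F',S'}=\emptyset$ if $F\neq F'$ and $\D$ is a DPTA.
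\end{enumerate}
\end{Lem}
\begin{proof}
Fix $F$, of type $X$. For $O\subseteq F$ and $\sigma\in\Sigma(E)$, let $O\sigma$ be the set of targets of the inner edges of $\sigma$ that start in $O$. Form a graph on the pairs $(s,O)$ with $s\in K$ and $\emptyset\ne O\subseteq F$. It has a $\sigma$-arc from $(s,O)$ to $(s\sigma,O\sigma)$ whenever $O\sigma\ne\emptyset$, where $s\sigma$ is the successor in $\D$. Choose a strongly connected component $\mathcal C_F$ that no arc leaves, and put
\[
K_{F,S}=\{s:(s,S)\in\mathcal C_F\}.
\]
By (S2), for any nonempty $O,S\subseteq F$ some letter has $O\sigma=S$. So $K_{F,S}\ne\emptyset$. Every $\sigma\in\Sigma(E[F,S])$ has $S\sigma=S$, so $K_{F,S}$ is $E[F,S]$-closed.

For $q\in F$, let the letter $\tau_{F,q}$ consist of the edges $(q,X,p)$ for all $p\in F$, and one outer edge into each state outside $F$. If $q\in O$, then $O\tau_{F,q}=F$. Suppose that $w$ begins with $\tau_{F,q}$ and labels a cycle in $\mathcal C_F$. By K\"onig's lemma, $w^\omega$ has a run of inner edges in $F$. This run sees exactly $X$, so $w^\omega$ is accepted.

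1) Suppose that $s\in K_{F,S}\cap K_{F,S'}$, with $q\in S\setminus S'$, say. Choose a word $x$ that begins with $\tau_{F,q}$ and leads from $(s,S)$ to $(s,S')$ in $\mathcal C_F$. Choose a word $y$ that leads back. Both are loops at $s$ in $\D$, and $(xy)^\omega$ is accepted.

A path of inner edges over $x$ must start in $q$ and end in $S'$. Since $q\notin S'$, there is no path of inner edges over $xx$. By \eqref{eq:outer}, $(xxy)^\omega$ is rejected. This contradicts (L1).

2) Suppose that $s\in K_{F,S}\cap K_{F',S'}$. Take a cycle $x$ at $(s,S)$ in $\mathcal C_F$ that begins with $\tau_{F,q}$, where $q\in S$. Take a cycle $y$ at $(s,S')$ in $\mathcal C_{F'}$ in the same way. Then $x^\omega$ and $y^\omega$ are accepted. A path of inner edges over $x$ lies in $F$, and one over $y$ lies in $F'$. By \eqref{eq:outer}, $(xy)^\omega$ is rejected. This contradicts (L3).
\end{proof}

\begin{Lem}\label{lem:own}
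Let $\D$ be a DRTA, let $F$ be an open block whose type $X$ is not sure, and let $K$ be $E[F,S]$-closed. Then $K$ contains pairwise disjoint $E[v]$-closed sets $K_v$, one for each node $v=(S,U,Y)$ in $(F,X)$.
\end{Lem}
\begin{proof}
Let $K_v$ be a minimal $E[v]$-closed subset of $K$. It is strongly connected under $\Sigma(E[v])$. Take $s\in K_v$ and $p\in U$. There is a loop $x$ at $s$ over $\Sigma(E[v])$ whose first letter has only outer edges of $E[v]$, with all edges into $S$ starting in $p$. By \eqref{eq:outer}, $x^\omega$ is rejected.

Following edges backwards gives a path over $x$ from $p$ to any $q\in S$, with all labels inside $X$. Its first label is $Y$ or $X$. If $q\notin U$, it uses an edge of kind (c), and so has a label $X$.

Suppose that also $s\in K_{v'}$, where $v'=(S,U',Y')\ne v$. Define a loop $x'$ in the same way from some $p'\in U'$. If $U\ne U'$, we may by symmetry choose $p'\notin U$. Then $(xx')^\omega$ has a run that alternates between $p$ and $p'$ and sees $X$. If $U=U'$, choose $p'=p$. The corresponding run sees a set between $Y\cup Y'$ and $X$. This set is accepting, since $Y$ and $Y'$ are distinct members of $\Max(X)$. In both cases $(xx')^\omega$ is accepted, which contradicts (L2).
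\end{proof}

Define trees and records \emph{over a stage} as in Definition~\ref{def:tree}, starting from its open blocks instead of the root slot.

\begin{Lem}\label{lem:stage}
Let $E$ be a stage and $K$ an $E$-closed set. If $\D$ is a DRTA, then $|K|$ is at least the number of trees over $E$. If $\D$ is a DPTA, then $|K|$ is at least the number of records over $E$.
\end{Lem}
\begin{proof}
Use induction on the largest number of nodes that can still be placed. For trees, if all open blocks are sure, there is one tree and $|K|\ge1$. Otherwise fix an open block that is not sure. Lemma~\ref{lem:label}.1 and Lemma~\ref{lem:own} give disjoint $E[v]$-closed subsets of $K$, one for each node $v$ in that block. A tree over $E$ consists of such a node and a tree over $E[v]$.

For records, the case without open blocks is again trivial. Otherwise Lemmas~\ref{lem:label} and~\ref{lem:own} give disjoint nonempty subsets of $K$, one for each node $v$ in any open block. A sure node is a record by itself. Any other node is followed by a record over $E[v]$.
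\end{proof}

\subsection{Lower Bound for an Arbitrary Streett Condition}

\begin{Thm}\label{thm:exact}
Every DRTA equivalent to the full automaton for $n$ and $\F$ has at least $N(n,\F)$ states. Every equivalent DPTA has at least $M(n,\F)$ states.
\end{Thm}
\begin{proof}
For $R\subseteq Q$, let $E_R$ consist of all edges within $R$. Let $K_R$ be the set of states of $\D$ reached by the letter $\{(q,\emptyset,q):q\in R\}$ followed by a word over $\Sigma(E_R)$. After such a word the set of reachable states of the full automaton is $R$. So from $K_R$, the automaton $\D$ accepts exactly the words with an accepting run from $R$. The word $\{(q,\core(\Gamma),q)\}^\omega$ is one of them iff $q\in R$. Hence the sets $K_R$ are pairwise disjoint, and $K_\emptyset$ is nonempty.

Let $R\ne\emptyset$. Then $K_R$ is $E_R$-closed. We show that $|K_R|$ is at least the number of trees, or records, with root set $R$.

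If $\Gamma$ is rejecting, take the stage with one open block $R$ of type $\core(\Gamma)$, whose outer edges are the edges labelled $\Gamma$. Apply Lemma~\ref{lem:stage}.

If $\Gamma$ is accepting, let $E_R$ play the role of $E[F,S]$, with $F=S=R$ and $X=\Gamma$. For each root node $v$, the rules (a)--(c) define a stage $E[v]$. The proof of Lemma~\ref{lem:own} applies unchanged and gives disjoint $E[v]$-closed subsets of $K_R$. Apply Lemma~\ref{lem:stage} to each.
\end{proof}

\subsection{Lower Bound for State-Based NSA}

The idea of sending parallel runs on detours through shared states is taken from \cite{CZlow}. To get the right base, almost every state must both hold a run and serve as a colour.

Let $*\in Q$ occur in no pair, and let $H\subseteq Q\setminus\{*\}$. Consider the state-based NSA whose initial states are $H$ and whose letters are the relations on $Q$. A \emph{move} chooses, for every $q\in H$, a predecessor $f(q)\in H$ and a set $c_q\subseteq Q\setminus\{*\}$.

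We encode a move as a word. It starts with the letter $\{(f(q),q):q\in H\}$. Then, for each $q\in H$ and each $z\in c_q\setminus\{q\}$, it has two letters. The first is the injection on $H$ that sends $q$ to $z$, sends $z$ to $*$ if $z\in H$, and fixes the rest. The second is its inverse.

Over this word there is one path from $H$ to each $q\in H$, and no other path from $H$. It starts in $f(q)$ and then visits exactly $c_q\cup\{q\}$, and possibly $*$. A DRTA or DPTA for the NSA therefore gives one with the same states that reads moves. Its transitions collect the good and bad marks, or take the least priority, along the encoding word.

\begin{Lem}\label{lem:tracks}
Let $\mathcal H$ be a Streett condition on a set $\Delta$, with $\Delta\in\mathcal H$. Suppose that each $q\in H$ has an injection $\iota_q:\Delta\to Q\setminus\{*\}$ and a set $V_q\subseteq Q\setminus\{*\}$ containing $q$, such that for all $c\subseteq\Delta$,
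\[
\iota_q(c)\cup V_q\text{ satisfies all pairs}\iff c\in\mathcal H .
\]
Suppose that $\ell$ branches of $\mathcal H$, all of length $m+1\ge2$, share the same $Y_1$. Then a DRTA for the NSA needs $\ell^{|H|}$ states, and a DPTA needs $\ell^{|H|}(m|H|)!/m!^{|H|}$ states.
\end{Lem}
\begin{proof}
Take the stage on $H$, for the condition $\mathcal H$, whose blocks are the singletons, all open and of type $\core(Y_1)$. Its edges are the self-loops whose label is $Y_1$ or lies in $\core(Y_1)$. Read a letter that gives $q$ the label $c$ as the move with $f(q)=q$ and $c_q=\iota_q(c)\cup V_q$. By the hypothesis, the states reachable by these moves form a closed set for this stage.

Choosing one of the $\ell$ branches for each $q$ gives a tree. Interleaving its $|H|$ chains of $m$ nodes, and then completing, gives distinct records. Apply Lemma~\ref{lem:stage}.
\end{proof}

\begin{Thm}\label{thm:sblow}
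For $k\le n/2$, we have $\Rab(n,k)\ge n!\,(\Omega(k))^{nk}$ and $\Par(n,k)\ge n!\,(\Omega(nk))^{nk}$. For $n/2\le k\le2^n$, we have $\Rab(n,k)\ge(\Omega(\beta))^{n^2}$ and $\Par(n,k)\ge(\Omega(n))^{n^2}$.
\end{Thm}
\begin{proof}
\emph{Case 1: $k\le n/\log n$.} Use the pairs $\langle\{g_i\},\{b_i\}\rangle$ on $2k$ states. Let $H$ consist of the other $n-2k-1$ states, apart from $*$. Moves then realise all letters of $\Sigma(E_H)$ for $\F_k$. The bound on $|K_R|$ in the proof of Theorem~\ref{thm:exact}, with $R=H$, uses only these letters. So the lower bounds of Lemma~\ref{lem:pairs} hold with $|H|$ in place of $n$. Replacing $|H|$ by $n$ changes them by a factor $2^{O(k^2\log n+nk)}=2^{O(nk)}$.

\emph{Case 2: $k>n/\log n$.} Use $\mu=\min(k,\lfloor(n-1)/2\rfloor)$ such pairs, and let $H=Q\setminus\{*\}$. Let $V_q=\{g_i,b_i\}$ if $q$ is one of these two states, and $V_q=\{q\}$ if $q$ is in no pair. Let $\iota_q$ map the colours of $\mathcal H=\F_{\mu-1}$ onto $\mu-1$ pairs disjoint from $V_q$. Lemma~\ref{lem:tracks} gives
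\begin{align*}
\Rab(n,k)&\ge(\mu-2)!^{\,n-1},\\
\Par(n,k)&\ge\bigl((n-1)(\mu-2)\bigr)! .
\end{align*}
Here $n^{O(n)}=2^{O(n\mu)}$. So these bounds give the claims for $k\le n/2$. For $k\ge n/2$ they are $(\Omega(\sqrt n))^{n^2}$ and $(\Omega(n))^{n^2}$. Since $\beta=\Theta(\sqrt n)$ for $r\le\sqrt n$, only the Rabin bound for larger $r$ remains.

\emph{Case 3: $\sqrt n\le r\le n$.} Now $\beta=\Theta(r/\lambda)$. An \emph{$(s,j)$-gadget} has $sj$ \emph{free} colours and $s$ \emph{markers} $z_1,\dots,z_s$. It has a pair $\langle G,\{z_i\}\rangle$ for every $i$ and every set $G$ of $ij$ free colours. So it has at most $2^{sj}$ pairs. A set satisfies them iff, for each marker $z_i$ it contains, it misses fewer than $ij$ free colours.

Let $\mathcal H(h,s,j)$ be the conjunction of $h$ disjoint gadgets. We describe its branches. In each gadget, the set $X_t$ consists, for some $i\le s+1$, of the markers $z_i,\dots,z_s$ and all but $(i-1)j$ of the free colours. Indeed, a maximal rejecting subset of such a set arises by deleting $j$ more free colours from one gadget, and taking its core deletes the marker $z_i$ of that gadget. Hence all branches have length $hs$, and their number is
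\begin{equation}\label{eq:gadget}
\frac{(hs)!}{s!^{\,h}}\Bigl(\frac{(sj)!}{j!^{\,s}}\Bigr)^{h}\ge\bigl(h\,s^j e^{-(j+1)}\bigr)^{hs}.
\end{equation}

Choose
\[
j=\lceil\lambda\rceil,\quad h=\Bigl\lceil\frac{4n}r\Bigr\rceil,\quad s=\Bigl\lfloor\frac{n-1}{h(j+1)}\Bigr\rfloor ,
\]
and place $h$ gadgets in $Q\setminus\{*\}$. They have at most $h2^{r/4}\le k$ pairs and cover all but $O(\sqrt n\log n)$ states. Also $s=\Theta(r/j)=\Theta(\beta)$. We apply Lemma~\ref{lem:tracks} with $\mathcal H=\mathcal H(h',s',j)$, chosen as follows.
\begin{itemize}
\item If $r\le n^{2/3}$, let $H$ consist of all states of the gadgets, and let $(h',s')=(h-1,s)$. The set $V_q$ is the gadget of $q$, and $\iota_q$ maps onto the other gadgets.
\item If $r>n^{2/3}$, let $H$ consist of the free colours, and let $(h',s')=(h,s-1)$. The set $V_q$ contains $q$ and consists of $j$ free colours from each gadget. In each gadget, $\iota_q$ maps onto the other free colours and the markers $z_1,\dots,z_{s-1}$. Here $j\ge\frac13\log n$, so there are only $O(n/\log n)$ markers.
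\end{itemize}
In both cases $|H|$ and $h's'(j+1)$ are $n-O(n/\log n)$. Moreover, $h'/s'=\Theta(j/u^2)=\Omega(2^{-j})$, so $h's'^{\,j}=(\Omega(s))^{j+1}$. By \eqref{eq:gadget}, and since $s\le n$, the condition $\mathcal H$ has $(\Omega(\beta))^n$ branches. There are at most $2^n$ choices of $Y_1$, so $(\Omega(\beta))^n$ branches share one of them. Lemma~\ref{lem:tracks} gives $\Rab(n,k)\ge(\Omega(\beta))^{n|H|}=(\Omega(\beta))^{n^2}$.
\end{proof}

\section{Conclusion}

For every Streett condition on transitions, $M(n,\F)$ is the exact cost of determinization to parity automata. If $\emptyset\notin\F$, then $N(n,\F)$ is the exact cost of determinization to Rabin automata. For state-based NSA, Theorems~\ref{thm:sbup} and~\ref{thm:sblow} match for every $k$, up to a constant factor in the base. In particular, the cost of the Rabin translation has base $\Theta(\sqrt n)$ from $k=n/2$ until $\log k$ reaches $\sqrt n$.

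Two gaps remain. When $\emptyset\in\F$, our Rabin bounds differ by a factor of at most $2n$, and for $\F_k$ by at most $\min\{2n,e^{(2n+1)/k!}\}$; we do not know the exact value. We also have not determined the constant factors in the bases for state-based NSA.

\end{document}
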